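\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\uapp}{u_{\rm app}^N}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The vortex method on general meshes and polygons]{The boundary vortex method on general meshes\\ and around obstacles with corners}
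\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the boundary vortex method, an obstacle in a planar ideal flow is replaced by $N$ point vortices, and impermeability is imposed at intermediate points. Ars\'enio, Dormy and Lacave proved convergence for smooth obstacles and for meshes within $O(N^{-3})$ of the uniform one. We show that the method converges if and only if the arcs going from each vortex to the next intermediate point asymptotically fill one half of every boundary arc. This criterion holds for arbitrary meshes on piecewise $C^{1,\alpha}$ curves with obtuse corners, and the restriction on the angles is sharp. If the mesh is locally uniform at the corners, with a vortex at each of them, all angles are allowed. In particular, the unmodified method converges around every polygon. The main tool is a discrete Rellich identity.

For smooth obstacles we also compute the leading term of the error. It gives the optimal rate for deterministic perturbations of the uniform mesh and a gain of exactly $N^{-1/2}$ for random ones. On analytic curves, the uniform mesh gives exponential convergence.
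\end{abstract}

\maketitle
\tableofcontents

Vortex methods need only the Biot--Savart kernel of the whole plane, even in the presence of an obstacle, provided the obstacle is itself modelled by vortices. In applications the obstacle often has corners and the vortices are seldom equally spaced. The purpose of this article is to determine when the model is correct in these situations.

\section{Ideal flows outside a curvilinear polygon}

We identify $\R^2$ with $\C$ and write $\T=\R/2\pi\Z$. The obstacle $\mathcal C$ is a compact set bounded by a Jordan curve $\Gamma$, and the fluid fills $\Omega=\C\setminus\mathcal C$.

We assume that $\Gamma$ is a \emph{curvilinear polygon}. This means that it has a counterclockwise parametrization $l:\T\to\Gamma$ which is $C^{1,\alpha}$, for some $0<\alpha<1$, on the closed arcs between finitely many points of $\T$, called \emph{corners}. The speed $|l'|$ is continuous and positive, and at each corner $c$
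\[
l'(c+)=e^{i\beta}\,l'(c-),\qquad |\beta|<\pi .
\]
The corner is \emph{obtuse} if $|\beta|<\pi/2$, that is, if the angles on both sides of $\Gamma$ exceed $\pi/2$. There may be no corner at all. We take the origin of $\T$ away from the corners and translate $\Gamma$ so that $l(0)=0$. The unit tangent is $\tau(t)=l'(t+)/|l'(t+)|$, and $n=-i\tau$ points into the fluid. Functions on $\T$ and on $\Gamma$ are identified through $l$.

The Euler equations transport the vorticity by a velocity $u$, which has to be recovered at each time from the vorticity $\omega\in L^1_c(\Omega)$ and the circulation $\gamma\in\R$ around the obstacle. One has $u=u_P+u_R$, with
\[
u_P=\tfrac1{2\pi}\nabla^\perp\Psi_P,\qquad \Psi_P(x)=\int\log|x-y|\,\omega(y)\,dy,\qquad u_R=\tfrac1{2\pi}\nabla^\perp\Psi_R .
\]
Here $\Psi_R\in C(\overline\Omega)$ is the unique harmonic function in $\Omega$ such that
\begin{equation}\label{exact}
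\Psi_R+\Psi_P\ \text{is constant on }\Gamma,\qquad \Psi_R(x)-\gamma\log|x|\to0\ \text{ as }x\to\infty .
\end{equation}
For smooth $\Gamma$, the first condition says that $u\cdot n=0$, and $u_R$ is the field so denoted in \cite{ADL}. Since $u_P$ is explicit, the problem is to approximate $u_R$.

\section{The vortex method}

A \emph{mesh} consists of $2N$ parameters, $N\ge2$,
\[
0=s_1<t_1<s_2<t_2<\dots<s_N<t_N<s_{N+1}=2\pi ,
\]
no $t_k$ being a corner. We put vortices of strengths $\mu_j\in\R$ at the points $z_j=l(s_j)$ and call $w_k=l(t_k)$ the collocation points. The resulting velocity is
\[
\overline{\uapp(z)}=\frac{W^N(z)}{2\pi i},\qquad W^N(z)=\sum_{j=1}^N\frac{\mu_j}{z-z_j}.
\]
The method of \cite{ADL} requires that $(u_P+\uapp)\cdot n$ vanish at $w_1,\dots,w_{N-1}$ and that the circulation be $\gamma$. With $f=-\partial_\tau\Psi_P$, this reads
\begin{equation}\label{system}
\Re\big(\tau(t_k)W^N(w_k)\big)=f(t_k)\quad(1\le k\le N-1),\qquad \sum_{j=1}^N\mu_j=\gamma .
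\end{equation}
The \emph{uniform mesh} is given by $\theta_j=2\pi(j-1)/N$ and $\tilde\theta_j=\theta_j+\pi/N$.

Ars\'enio, Dormy and Lacave \cite[Theorem 2.1]{ADL}, after treating the disk in \cite{ADLd}, proved the following. Suppose that $l$ is $C^\infty$ with constant speed and that
\begin{equation}\label{well}
\max_j\big(|s_j-\theta_j|+|t_j-\tilde\theta_j|\big)=O(N^{-\kappa-1})
\end{equation}
for an integer $\kappa\ge2$. Then \eqref{system} is uniquely solvable for large $N$, and $\uapp-u_R=O(N^{-\kappa})$ on closed subsets of $\Omega$. They left corners open, expected exponential convergence on analytic curves, and observed numerically that random perturbations converge faster than their theorem predicts.

The scheme belongs to the family of discrete vortex methods \cite{BL}. For quadrature methods applied to singular integral equations on curves with corners, necessary and sufficient stability conditions were given in \cite{PR,DS}. They reduce stability to the invertibility of model operators attached to the corners. Such a condition is delicate: for a Nystr\"om method for the double layer equation, computations indicate that it fails at certain angles \cite{DV}. Spline collocation, which is a different scheme, has been analysed on nonuniform meshes in \cite{Ch} and on graded meshes of polygons in \cite{EG}. We know of no earlier convergence theorem for \eqref{system} that covers corners of every angle, or that characterizes the convergent meshes.

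\subsection{A criterion for convergence}

The \emph{sign function} of a mesh is
\[
\sigma=+1\ \text{ on each }(s_j,t_j),\qquad \sigma=-1\ \text{ on each }(t_j,s_{j+1}).
\]
We consider sequences of meshes along which $N\to\infty$, and use $N$ as a label.

\begin{definition}
A sequence of meshes is \emph{balanced} if $\sigma^N\rightharpoonup0$ weakly-$*$ in $L^\infty(\T)$.

It is \emph{fitted} to the corner $c$ if there are $h_N^\pm\to0$ with $h_N^+/h_N^-\to1$ such that, in a fixed neighbourhood of $c$, the $s_j$ are the points $c\pm mh_N^\pm$ and the $t_k$ are the points $c\pm(m+\frac12)h_N^\pm$, where $m=0,1,2,\dots$

It is \emph{admissible} if it is fitted to every corner that is not obtuse.
\end{definition}

Thus every sequence is admissible when $\Gamma$ is $C^{1,\alpha}$ or has only obtuse corners. Our main result is the following.

\begin{theorem}\label{main}
For an admissible sequence of meshes on a curvilinear polygon, the following are equivalent.
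\begin{enumerate}
\item[(i)] The sequence is balanced.
\item[(ii)] System \eqref{system} is uniquely solvable for large $N$ and, for all $\omega\in L^1_c(\Omega)$ and $\gamma\in\R$, $\uapp\to u_R$ uniformly on every closed set $K\subset\Omega$.
\item[(iii)] For $\omega=0$ and $\gamma=1$, system \eqref{system} has solutions for large $N$ such that $\uapp\to u_R$ locally uniformly in $\Omega$.
\end{enumerate}
\end{theorem}

No separation of the points and no comparability of adjacent cells is assumed. For instance, displacements of size $o(1/N)$ from the uniform mesh preserve balance, whereas \eqref{well} requires $O(N^{-3})$.

\begin{corollary}\label{polygon}
Let $\Gamma$ be any curvilinear polygon. Cut $\T$ at $0$ and at the corners, and divide each resulting arc, of length $\ell$ say, into $\lceil\ell/h\rceil$ equal cells. Take their endpoints as the $s_j$ and their midpoints as the $t_k$. Then \emph{(ii)} holds as $h\to0$.
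\end{corollary}

For meshes that are not fitted, the condition $|\beta|<\pi/2$ cannot be relaxed.

\begin{proposition}\label{acute}
If $\Gamma$ has a corner with $|\beta|>\pi/2$, there is a balanced sequence of meshes for each of which the matrix of \eqref{system} is singular. The same is true for some curvilinear polygons whose only corner has $\beta=\pi/2$.
\end{proposition}

\subsection{The error for smooth obstacles}

Let $\hat\sigma(m)=\frac1{2\pi}\int_\T\sigma e^{-imt}dt$ and, for an integer $r\ge1$,
\[
D_r=\sup_{m\in\Z}\,(1+|m|)^{-r}|\hat\sigma(m)| .
\]
A sequence is balanced exactly when $D_r\to0$. Let $T$ be a conformal map of $\Omega$ onto $\{|z|>1\}$ with $T(\infty)=\infty$. For smooth $\Gamma$, define a vector field $v$ in $\Omega$ by
\begin{equation}\label{v}
\overline{v(x)}=-\frac{T'(x)}4\int_\Gamma\sigma\,(u\cdot\tau)(\zeta)\left[\frac1{T(x)-T(\zeta)}-\frac1{T(x)-T(w_N)}\right]|d\zeta| .
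\end{equation}
This is the potential flow produced by a leak through the wall with normal velocity $-\frac\pi4\sigma\,u\cdot\tau$, the net flux being absorbed at the omitted point $w_N$.

\begin{theorem}\label{rate}
Let $l\in C^\infty(\T)$ and $r\ge1$. There are $D_*,C,p>0$, depending only on $l$ and $r$, such that \eqref{system} is uniquely solvable for every mesh with $D_r\le D_*$. Moreover, if $x\in\Omega$ and $\operatorname{supp}\omega$ are at distance at least $d\in(0,1]$ from $\Gamma$, then
\begin{align}
|\uapp-u_R|(x)&\le Cd^{-p}\,D_r\,\big(\|\omega\|_{L^1}+|\gamma|\big),\label{first}\\
|\uapp-u_R-v|(x)&\le Cd^{-p}\,D_r^2\,\big(\|\omega\|_{L^1}+|\gamma|\big).\label{second}
\end{align}
\end{theorem}

\begin{corollary}\label{examples}
Let $l\in C^\infty(\T)$, fix $\omega$, $\gamma$ and a closed set $K\subset\Omega$, and let $e_N=\|\uapp-u_R\|_{L^\infty(K)}$.
\begin{enumerate}
\item[(a)] If \eqref{well} holds for some real $\kappa>0$, then $e_N=O(N^{-\kappa})$. This rate is optimal for every $\kappa$ and every $l$.
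\item[(b)] If the $s_j$ are arbitrary, $h_j=s_{j+1}-s_j$, $t_j=s_j+h_j/2$ and $\max_jh_j\to0$, then $e_N=O(\sum_jh_j^2)$.
\item[(c)] Let $\kappa\ge0$, $s_j=\theta_j+N^{-\kappa-1}\xi_j$ for $j\ge2$, and $t_j=\tilde\theta_j+N^{-\kappa-1}\tilde\xi_j$ for $j\ge1$. Suppose that the $\xi_j,\tilde\xi_j$ are independent, identically distributed, centred, of positive variance, and less than $\pi/2$ in modulus. Then \eqref{system} is uniquely solvable with probability tending to one, and $N^{\kappa+1/2}e_N$ is bounded in probability. For each $x\in\Omega$, the vector $N^{\kappa+1/2}(\uapp-u_R)(x)$ converges in law to a centred Gaussian vector, which is nonzero unless $u\cdot\tau\equiv0$ on $\Gamma$.
\item[(d)] If $l$ is real analytic and the mesh is uniform, then $e_N=O(e^{-c_0N})$ for some $c_0>0$.
\end{enumerate}
\end{corollary}

Part (a) contains the rate of \cite{ADL}, and parts (c) and (d) confirm the two expectations recalled above. Statements like (d) are classical for trigonometric discretizations of periodic integral equations \cite{SV}.

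\begin{remark}
We claim no rate in the presence of corners, and we make no attempt to match the powers of the distance obtained in \cite{ADL}. Cusps and the time-dependent problem are not treated.
\end{remark}

Two ideas are borrowed. The positive weights attached to interlacing points of a circle are Clark measures \cite{Cl,BMS}, and their exponential representation is the Markov--Krein correspondence \cite{Ke}. The use of Rellich identities to invert layer potentials on nonsmooth boundaries is due to Verchota \cite{Ve}. What we add is an exact discrete identity of Rellich type on a general curve. Its weights are complex, and stability comes from controlling their arguments.

Section~\ref{sec:rep} computes these weights, and Section~\ref{sec:rellich} proves the Rellich inequality. Section~\ref{sec:weak} identifies the weak limits of the discrete solutions. Theorem~\ref{main}, Corollary~\ref{polygon} and Proposition~\ref{acute} are proved in Section~\ref{sec:main}, and the remaining statements in Section~\ref{sec:rate}.

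\section{Representation formulas}\label{sec:rep}

\subsection{Classical facts}

For a finite complex measure $\eta$ on $\Gamma$, let $\K\eta(z)=\int(z-\zeta)^{-1}d\eta(\zeta)$, and let $\eta'$ be the density of its absolutely continuous part with respect to arc length. The subscripts $+$ and $-$ denote nontangential limits from $\Omega$ and from the interior of $\mathcal C$. We use the following results.

\begin{enumerate}
\item[(F1)] Almost everywhere on $\Gamma$, the limits and the principal value exist, and $(\K\eta)_\pm=\pv\K\eta\pm i\pi\bar\tau\eta'$ (\cite[Ch.~X]{Go}, \cite{Ca}).
\item[(F2)] If $\eta=g|d\zeta|$ with $g\in L^2(\Gamma)$ real, then $\int\log|z-\zeta|\,d\eta(\zeta)$ is continuous in $\C$. It is absolutely continuous along $\Gamma$, with tangential derivative $\Re(\tau(\K\eta)_+)$ \cite{Ve}.
\item[(F3)] The map $T$, and any conformal map $U$ of the interior of $\mathcal C$ onto the unit disk, extend to homeomorphisms of the closures. The quotients $(T(z)-T(0))/z$ and $(U(z)-U(0))/z$ extend continuously to $z=0$. The equilibrium measure $m_\infty$ of $\mathcal C$ is absolutely continuous, with $m_\infty'>0$ almost everywhere \cite[Theorems 2.6, 3.9, 6.8]{Po}. Its logarithmic potential is continuous in $\C$ and constant on $\mathcal C$.
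\item[(F4)] Rational functions with poles off $\Gamma$ are dense in $C(\Gamma)$. Polynomials are dense in the space of functions continuous on $\mathcal C$ and holomorphic in its interior (Hartogs--Rosenthal and Mergelyan; see \cite[Ch.~II]{Ga}).
\end{enumerate}

\subsection{Interlacing points on the circle}

Let $S,\tilde S\subset\T$ be nonempty finite sets whose points alternate. Their sign function $\sigma$ equals $+1$ on the arcs going from a point of $S$ to the next point of $\tilde S$, and $-1$ elsewhere. For $|z|<1$, set
\[
\phi=\frac\pi2\hat\sigma(0),\qquad L(z)=i\phi+i\pi\sum_{m\ge1}\hat\sigma(m)z^m,\qquad F=e^L .
\]

\begin{lemma}\label{circle}
We have $F(z)=e^{i\phi}\prod_{t\in\tilde S}(1-ze^{-it})\big/\prod_{s\in S}(1-ze^{-is})$. There are positive measures $a$ and $\nu$, with supports $S$ and $\tilde S$ and of mass $\cos\phi$, such that
\begin{equation}\label{herglotz}
F(z)=i\sin\phi+\int\frac{e^{is}+z}{e^{is}-z}\,da(s),\qquad
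\frac1{F(z)}=-i\sin\phi+\int\frac{e^{it}+z}{e^{it}-z}\,d\nu(t).
\end{equation}
Moreover,
\begin{equation}\label{cot}
\int\cot\frac{t-s}2\,d\nu(t)=-\sin\phi\qquad(s\in S).
\end{equation}
If $\sigma^N\rightharpoonup0$, then $a^N\rightharpoonup dt/2\pi$.
\end{lemma}

\begin{proof}
For $m\ge1$ we have $i\pi m\hat\sigma(m)=\sum_Se^{-ims}-\sum_{\tilde S}e^{-imt}$, which gives the product formula. Since $\Im L$ is $\pi/2$ times the Poisson integral of $\sigma$, the rational functions $F^{\pm1}$ have positive real part in the disk. Their real parts vanish on the circle, except at their poles. Hence \eqref{herglotz} is their Herglotz representation. Evaluating $1/F$ at its zero $e^{is}$ gives \eqref{cot}. If $\sigma^N\rightharpoonup0$, then $F^N\to1$ locally uniformly, so each Fourier coefficient of $a^N$ tends to that of $dt/2\pi$.
\end{proof}

\subsection{Interlacing points on the curve}

Define
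\[
\Lambda(t,s)=\frac{l'(s)}{l(s)-l(t)}-\frac12\cot\frac{s-t}2,\qquad
P_\beta(x,y)=\frac{x\sin\beta}{x^2+y^2+2xy\cos\beta}.
\]
For $x>0$, the function $P_\beta(x,\cdot)$ has constant sign and $\int_0^\infty P_\beta(x,y)\,dy=\beta$.

\begin{lemma}\label{kernel}
The kernel $\Lambda$ is bounded away from the diagonal. If $s$ and $t$ are close and no corner lies strictly between them, then $|\Lambda(t,s)|\le C|t-s|^{\alpha-1}$. If $t=c\pm x$ and $s=c\mp y$ for a corner $c$ and small $x,y>0$, then
\[
|\Lambda(t,s)|\le\frac{Cx}{(x+y)^2}+C(x+y)^{\alpha-1},\qquad
\Im\Lambda(t,s)=P_\beta(x,y)+O\big((x+y)^{\alpha-1}\big).
\]
Consequently $\sup_t\|\Lambda(t,\cdot)\|_{L^1}<\infty$, and $t\mapsto\Lambda(t,\cdot)\in L^1(\T)$ is continuous away from the corners.
\end{lemma}

\begin{proof}
The first claim follows from the injectivity of $l$. For the second, use $l(s)-l(t)=l'(s)(s-t)(1+O(|s-t|^\alpha))$. At a corner, $|y+xe^{\pm i\beta}|\ge\cos(\beta/2)(x+y)$, and the same expansion on each side gives
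\[
\Lambda(t,s)=\mp\Big(\frac1{y+xe^{\pm i\beta}}-\frac1{y+x}\Big)+O\big((x+y)^{\alpha-1}\big).
\]
Both estimates follow. The last assertions come from integrating these bounds and from uniform integrability.
\end{proof}

System \eqref{system} does not involve $t_N$, and its last equation eliminates $\mu_1$. Until the end of Section~\ref{sec:main}, we therefore apply Lemma~\ref{circle} to
\[
S=\{s_2,\dots,s_N\},\qquad \tilde S=\{t_1,\dots,t_{N-1}\},
\]
and we write $a_j=a(\{s_j\})$ and $\nu_k=\nu(\{t_k\})$. Both families have sum at most $1$. The sign function of this pair is $2\cdot\mathbf 1_E-1$, where
\[
E=(s_1,t_1)\cup\dots\cup(s_{N-1},t_{N-1})\cup(s_N,2\pi).
\]
It differs from the sign function of the mesh only on $(t_N,2\pi)$, where both are constant. If either tends weakly to $0$, this interval shrinks to a point. Hence
\begin{equation}\label{bal}
\text{the meshes are balanced}\iff \mathbf 1_{E^N}\rightharpoonup\tfrac12 .
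\end{equation}

The rational function
\begin{equation}\label{Phi}
\Phi(z)=\frac{\prod_{j=2}^N(z-z_j)}{\prod_{k=1}^{N-1}(z-w_k)}=\exp\int_E\frac{l'(s)\,ds}{z-l(s)}\qquad(z\notin\Gamma)
\end{equation}
is bounded on compact subsets of $\C\setminus\Gamma$, uniformly with respect to the mesh. We set
\[
p_j=\frac1{\Phi'(z_j)},\qquad q_k=\operatorname{Res}_{w_k}\Phi,\qquad \Theta(t)=\int_E\Im\Lambda(t,s)\,ds .
\]

\begin{lemma}\label{weights}
For $2\le j\le N$ and $1\le k\le N-1$,
\[
p_j=-|p_j|\,\tau(s_j)\,e^{i\Theta(s_j)},\qquad q_k=|q_k|\,\tau(t_k)\,e^{-i\Theta(t_k)} .
\]
The ratios $|p_j|/a_j$ and $|q_k|/\nu_k$ lie between two positive constants depending only on $l$.
\end{lemma}

\begin{proof}
If $t$ is not a corner, $\Lambda(t,\cdot)$ is the logarithmic derivative of the continuous, nonvanishing function $s\mapsto(l(s)-l(t))/\sin\frac{s-t}2$ on $\R$. Integrating over each arc $(s',t')$ from a point of $S$ to the next point of $\tilde S$, we find
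\[
\Phi(l(t))=\Pi(t)\,e^{-I(t)},\qquad \Pi(t)=\prod_{(s',t')}\frac{\sin\frac{t-s'}2}{\sin\frac{t-t'}2},\qquad I(t)=\int_E\Lambda(t,s)\,ds .
\]
The real function $\Pi$ is negative on $E$ and positive on the other arcs, and $|\Pi(t)|=1/|F(e^{it})|$. By \eqref{herglotz}, $(t-t_k)\Pi(t)\to2\nu_k$ as $t\downarrow t_k$, and $(t-s_j)/\Pi(t)\to-2a_j$ as $t\downarrow s_j$.

By Lemma~\ref{kernel}, $I$ is right-continuous at these points. This holds even when $s_j$ is a corner, because $E$ misses a left neighbourhood of $s_j$. Hence
\[
p_j=-2a_j\,l'(s_j+)\,e^{I(s_j)},\qquad q_k=2\nu_k\,l'(t_k)\,e^{-I(t_k)} .
\]
Finally, $\Im I=\Theta$, and $|I|\le C$ by Lemma~\ref{kernel}.
\end{proof}

Every sequence of meshes has a subsequence along which
\begin{equation}\label{chi}
\mathbf 1_{E^N}\rightharpoonup\chi\quad\text{weakly-$*$ in }L^\infty(\T),\qquad 0\le\chi\le1 .
\end{equation}
In that case, Lemma~\ref{kernel} shows that, uniformly on closed arcs without corners,
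\begin{equation}\label{Theta}
\Theta^N(t)\to\Theta^\infty(t):=\int_\T\chi(s)\Im\Lambda(t,s)\,ds ,
\end{equation}
and that $\Theta^\infty$ is continuous on such arcs.

\section{The discrete Rellich identity}\label{sec:rellich}

\subsection{The arguments of the weights}

We need the numbers $\bar\tau e^{-i\Theta}$, evaluated at the mesh points, to lie locally in a sector of opening less than $\pi$. At a fitted corner this rests on the next computation.

\begin{lemma}\label{angle}
Let $\pi/2\le|\beta|<\pi$, $G=\bigcup_{j\ge1}(j-\frac12,j)$ and $J(x)=\int_G|P_\beta(x,y)|\,dy$. There are $\beta_*<\pi/2$ and $\eps_*>0$ such that $J(m\varrho/2)\le\beta_*$ for all integers $m\ge1$ and all $\varrho$ with $|\varrho-1|\le\eps_*$.
\end{lemma}

\begin{proof}
Put $\vartheta=\pi-|\beta|\in(0,\pi/2]$ and $z=xe^{i\vartheta}$. Then $|P_\beta(x,y)|=\Im z/|y-z|^2$ is $\pi$ times the Poisson kernel of the upper half-plane. Let $\tilde G=\{y\in\R:\sin2\pi y<0\}$, so that $G=\tilde G\cap(0,\infty)$. Summing the Fourier series of $\mathbf 1_{\tilde G}$ gives
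\[
\int_{\tilde G}\frac{\Im z}{|y-z|^2}\,dy=\frac\pi2-\arctan\frac{\sin(2\pi x\cos\vartheta)}{\sinh(2\pi x\sin\vartheta)} .
\]
On $(-\infty,0)$ the kernel has integral $\vartheta$, and it is increasing because $\Re z\ge0$. The set $\tilde G$ contains the right half of each interval $(j-1,j)$. Thus $\tilde G\cap(-\infty,0)$ contributes at least $\vartheta/2$, and
\[
J(x)\le\frac\pi2-\frac\vartheta2+\arctan\frac{|\sin(2\pi x\cos\vartheta)|}{\sinh(2\pi x\sin\vartheta)} .
\]
In particular $\limsup_{x\to\infty}J(x)\le\frac\pi2-\frac\vartheta2$. If $2x$ is a positive integer, then
\[
\frac{|\sin(2\pi x\cos\vartheta)|}{\sinh(2\pi x\sin\vartheta)}=\frac{|\sin(2\pi x(1-\cos\vartheta))|}{\sinh(2\pi x\sin\vartheta)}<\frac{1-\cos\vartheta}{\sin\vartheta}=\tan\frac\vartheta2 ,
\]
so $J(x)<\pi/2$. The first bound handles all large $m$. The second, together with the continuity of $J$, handles the finitely many others.
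\end{proof}

\begin{lemma}\label{sector}
For an admissible sequence satisfying \eqref{chi}, there is a continuous function $Z:\T\to\C$ such that, for large $N$,
\[
\Re\big(Z(t)\,\bar\tau(t)\,e^{-i\Theta^N(t)}\big)\ge1\qquad\text{for all }t\in S\cup\tilde S .
\]
\end{lemma}

\begin{proof}
The condition is convex in $Z$. By a finite partition of unity, it suffices to satisfy it with a constant $Z$ near each point of $\T$. Away from the corners, this follows from \eqref{Theta} and the continuity of $\tau$.

Let $c$ be a corner and $\eps>0$. For $t=c\pm x$, split the integral defining $\Theta^N(t)$ at $c-\delta$, $c$ and $c+\delta$. By Lemma~\ref{kernel}, for small $\delta$ the side of $c$ containing $t$ contributes at most $\eps$. On the other side, $\Im\Lambda$ may be replaced by $P_\beta$ with an error at most $\eps$. As $N\to\infty$, the part outside $(c-\delta,c+\delta)$ converges, uniformly for $x\le\delta/2$, to a continuous function of $t$. Finally, $\arg\tau$ jumps by $\beta$ at $c$, while $\int_0^\delta P_\beta(x,y)\,dy\to\beta$ as $x\downarrow0$.

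Hence there is a constant $\Theta_c$ such that, for small $x$ and large $N$, up to an error at most $5\eps$,
\[
\arg\tau(t)+\Theta^N(t)-\Theta_c=
\begin{cases}
\displaystyle\phantom{-}\int_0^\delta\mathbf 1_{E}(c-y)\,P_\beta(x,y)\,dy,& t=c+x,\ x\ge0,\\[3mm]
\displaystyle-\int_0^\delta\mathbf 1_{\T\setminus E}(c+y)\,P_\beta(x,y)\,dy,& t=c-x,\ x>0 .
\end{cases}
\]
We claim that, at mesh points, both integrals are bounded in modulus by some $\beta_*<\pi/2$ which is independent of $\eps$ and $\delta$.

If $c$ is obtuse, take $\beta_*=|\beta|$. Otherwise the sequence is fitted to $c$. The first integral vanishes for $x=0$. At the other mesh points $t=c\pm x$, we have $x=mh_N^\pm/2$ with $m\ge1$, and in both cases the indicator function vanishes for $y\notin h_N^\mp G$. By scaling, the integral is then at most $J(mh_N^\pm/2h_N^\mp)$ in modulus, and Lemma~\ref{angle} proves the claim.

Choose $\eps$ with $\beta_*+5\eps<\pi/2$ and take $Z=e^{i\Theta_c}/\cos(\beta_*+5\eps)$.
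\end{proof}

\subsection{The a priori estimate}

For any $\mu\in\R^N$, set
\begin{equation}\label{V}
V^N(z)=zW^N(z)=\sum_{j=1}^N\mu_j+\sum_{j=2}^N\frac{z_j\mu_j}{z-z_j}.
\end{equation}
This function has no pole at $z_1=0$. Define also
\[
\En(\mu)=\sum_{j=2}^N\frac{|z_j\mu_j|^2}{a_j}+\sum_{k=1}^{N-1}\nu_k|V^N(w_k)|^2,\qquad
M(\mu)=\max_{k<N}\big|\Re\big(\tau(t_k)W^N(w_k)\big)\big| .
\]

\begin{proposition}\label{rellich}
For an admissible sequence satisfying \eqref{chi}, there are a compact set $\Sigma\subset\C\setminus\Gamma$ and a constant $C$ such that, for large $N$ and all $\mu\in\R^N$,
\[
\En(\mu)\le C\,M(\mu)^2+C\sup_\Sigma|V^N|^2 .
\]
\end{proposition}

\begin{proof}
Since $0$ is not a corner, $l^2/|l|^2$ extends to a continuous unimodular function on $\T$. By (F4), there is a rational function $X$, with no pole on $\Gamma$, such that $|X(l)\,l^2/|l|^2-Z|\le\frac12$. By Lemma~\ref{sector}, the function
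\[
Y=X(l)\,\frac{l^2}{|l|^2}\,\bar\tau\,e^{-i\Theta^N}
\]
satisfies $\Re Y\ge\frac12$ and $|Y|\le C$ on $S\cup\tilde S$.

Let $\Sigma$ be the oriented boundary of a bounded polygonal neighbourhood of $\Gamma$ whose closure contains no pole of $X$. In this neighbourhood, $X(V^N)^2\Phi$ has at most simple poles, located at $z_2,\dots,z_N$ and $w_1,\dots,w_{N-1}$. Therefore
\[
\frac1{2\pi i}\int_\Sigma X(V^N)^2\Phi\,dz=\sum_{j\ge2}X(z_j)\frac{z_j^2\mu_j^2}{p_j}+\sum_{k<N}X(w_k)\,q_k\,V^N(w_k)^2 .
\]
Put $A_k=\tau(t_k)W^N(w_k)$. We insert the arguments given by Lemma~\ref{weights}, and use that $\mu_j$ is real and that $A_k^2=-|A_k|^2+2A_k\Re A_k$. This yields the discrete Rellich identity
\begin{multline*}
\sum_{j\ge2}Y(s_j)\frac{|z_j\mu_j|^2}{|p_j|}+\sum_{k<N}Y(t_k)\,|q_k|\,|V^N(w_k)|^2\\
=2\sum_{k<N}Y(t_k)\,|q_k|\,|w_k|^2A_k\Re A_k-\frac1{2\pi i}\int_\Sigma X(V^N)^2\Phi\,dz .
\end{multline*}
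By Lemma~\ref{weights}, the real part of the left side is at least $C^{-1}\En(\mu)$. Since $|w_kA_k|=|V^N(w_k)|$ and $\sum\nu_k\le1$, the sum on the right is at most $CM(\mu)\En(\mu)^{1/2}$ in modulus. By \eqref{Phi}, the integral is at most $C\sup_\Sigma|V^N|^2$. Young's inequality concludes the proof.
\end{proof}

\section{Weak convergence of the discrete vortex sheets}\label{sec:weak}

We first find the boundary condition satisfied in the limit, whether or not the meshes are balanced.

\begin{lemma}\label{limit}
Assume \eqref{chi}, and let $f$ be bounded and continuous away from the corners. Let $\mu^N\in\R^N$ be such that $\En(\mu^N)$ is bounded, $\sum_j\mu^N_j\to\gamma$, and
\[
\max_{k<N}\big|\Re(\tau(t_k)W^N(w_k))-f(t_k)\big|\to0 .
\]
Along a subsequence, $\rho^N=\sum_{j\ge2}z_j\mu^N_j\delta_{z_j}$ converges weakly to a finite measure $\rho$ such that $\rho/\zeta$ is real on $\Gamma\setminus\{0\}$. Moreover,
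\[
W^N(z)\to W(z):=\frac{\gamma+\K\rho(z)}z\qquad\text{locally uniformly in }\C\setminus\Gamma .
\]
With $g=\rho'/\zeta$, we have almost everywhere on $\Gamma$
\begin{equation}\label{porous}
\big(\Re(\tau W_\pm)-f\big)\sin\pi\chi+\pi g\cos\pi\chi=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $q^N=\sum_kq_k\delta_{w_k}$ and $\eta^N=V^Nq^N$. By Lemma~\ref{weights} and the Cauchy--Schwarz inequality, $\rho^N$, $q^N$ and $\eta^N$ have bounded total variation. Along a subsequence they converge weakly to measures $\rho$, $q$ and $\eta$. The assertions on $\rho/\zeta$ and on $W^N$ are then clear from \eqref{V}.

The zeros of $\Phi^N$ cancel the poles of $V^N$. Partial fractions therefore give $\Phi^N=1+\K q^N$ and $V^N\Phi^N=\sum_j\mu_j^N+\K\eta^N$. In the limit, by \eqref{Phi},
\begin{equation}\label{limfrac}
\Phi^\infty(z):=\exp\int_\Gamma\frac{\chi\,d\zeta}{z-\zeta}=1+\K q(z),\qquad zW\Phi^\infty=\gamma+\K\eta .
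\end{equation}

Lemma~\ref{weights} gives
\[
\bar\tau e^{i\Theta^N}q^N=|q^N|,\qquad \zeta^{-1}e^{i\Theta^N}\eta^N=\tau W^N|q^N| .
\]
Thus $\Re(\zeta^{-1}e^{i\Theta^N}\eta^N)-f\bar\tau e^{i\Theta^N}q^N\to0$ in total variation. By \eqref{Theta}, we may pass to the limit on every open arc containing neither $0$ nor a corner. Taking absolutely continuous parts, we obtain
\begin{equation}\label{dens}
\Re\big(\zeta^{-1}e^{i\Theta^\infty}\eta'\big)=f\,\bar\tau e^{i\Theta^\infty}q'\qquad\text{almost everywhere.}
\end{equation}

By (F1), almost everywhere, $\Phi^\infty_\pm=R\,e^{-i\Theta^\infty\pm i\pi\chi}$ for some $R>0$, and $\tau W_\pm=A\pm i\pi g$ for some $A\in\C$. Computing the jumps in \eqref{limfrac} with (F1), we find
\begin{align*}
\bar\tau e^{i\Theta^\infty}q'&=\frac R\pi\sin\pi\chi,\\
\zeta^{-1}e^{i\Theta^\infty}\eta'&=\frac{R\,\tau}{2\pi i}\big(W_+e^{i\pi\chi}-W_-e^{-i\pi\chi}\big)=\frac R\pi\big(A\sin\pi\chi+\pi g\cos\pi\chi\big).
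\end{align*}
Since $g$ is real, \eqref{dens} is precisely \eqref{porous}.
\end{proof}

\begin{remark}
Where $0<\chi<1$, equation \eqref{porous} says that the limiting flow has normal velocity $\frac12g\cot\pi\chi$. An unbalanced mesh thus models a porous wall.
\end{remark}

\begin{lemma}\label{identify}
In Lemma~\ref{limit}, suppose that $\chi\equiv\frac12$ and $f=-\partial_\tau\Psi_P$. Then $W=2\pi i\,\overline{u_R}$ in $\Omega$.
\end{lemma}

\begin{proof}
For $\varphi\in C(\Gamma)$ we have $|\int\varphi\,d\rho^N|^2\le\En(\mu^N)\int|\varphi|^2da^N$, and $a^N\rightharpoonup dt/2\pi$ by Lemma~\ref{circle}. Hence $\rho=\zeta g\,|d\zeta|$ with $\zeta g\in L^2(\Gamma)$. Define
\[
\Psi(z)=\gamma\log|z|+\int_\Gamma\log\Big|1-\frac\zeta z\Big|\,g(\zeta)\,|d\zeta| .
\]
Then $2\partial_z\Psi=W$ off $\Gamma$, and $\Psi-\gamma\log|z|\to0$ at infinity.

Near each point of $\Gamma\setminus\{0\}$, the function $\Psi$ is a potential as in (F2) plus a harmonic function. So it is continuous in $\C\setminus\{0\}$, and its tangential derivative on $\Gamma\setminus\{0\}$ is $\Re(\tau W_+)$, which equals $f$ by \eqref{porous}. In view of \eqref{exact}, $\Psi-\Psi_R$ is equal to a constant $c_1$ on $\Gamma\setminus\{0\}$, and it tends to $0$ at infinity.

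It remains to exclude a singularity at $0$. The length of $\Gamma$ inside a disk is at most $C$ times the radius. Treating separately the regions $|\zeta|<|z|/2$, $|z|/2\le|\zeta|\le2|z|$ and $|\zeta|>2|z|$, we deduce that
\[
\int_\Gamma\log^2\Big|1-\frac\zeta z\Big|\,\frac{|d\zeta|}{|\zeta|^2}\le\frac C{|z|}.
\]
Thus $\Psi=O(|z|^{-1/2})$ near $0$, by the Cauchy--Schwarz inequality. The function
\[
\mathcal B=\Re\Big[\Big(\frac{T+T(0)}{T-T(0)}\Big)^{2/3}\Big]
\]
is positive and harmonic in $\Omega\cup\{\infty\}$. By (F3), $\mathcal B\ge C^{-1}|z|^{-2/3}$ near $0$. The maximum principle gives $|\Psi-\Psi_R-c_1|\le\eps\mathcal B$ for every $\eps>0$. Hence $\Psi-\Psi_R$ is constant in $\Omega$, which proves the lemma.
\end{proof}

The last lemma shows that a real vortex sheet is determined by the flow it generates in $\Omega$.

\begin{lemma}\label{unique}
Let $\rho$ be a finite complex measure on $\Gamma$ such that $\rho/\zeta$ is real on $\Gamma\setminus\{0\}$. If $\K\rho=0$ in $\Omega$, then $\rho=0$.
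\end{lemma}

\begin{proof}
Expanding $\K\rho$ at infinity shows that $\rho$ annihilates polynomials. By (F4), it annihilates every function continuous on $\mathcal C$ and holomorphic inside. Normalize the map $U$ of (F3) by $U(0)=1$. Testing with $((1+U)/2)^m$ and letting $m\to\infty$ gives $\rho(\{0\})=0$.

By (F3), we may also test with $(U^m-1)/z$. Thus
\[
\int_{\Gamma\setminus\{0\}}(U^m-1)\,\frac{d\rho}\zeta=0
\]
for $m\ge0$. Since $\rho/\zeta$ is real and $|U|=1$ on $\Gamma$, conjugation extends this to all $m\in\Z$. Subtracting consecutive identities, we see that the finite measure $(U-1)\rho/\zeta$ annihilates every $U^m$, $m\in\Z$. It therefore vanishes, and $U\neq1$ on $\Gamma\setminus\{0\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Balanced meshes give convergence}

Assume (i), so that \eqref{chi} holds with $\chi\equiv\frac12$ by \eqref{bal}. We claim that there is a constant $C$ such that, for large $N$ and all $\mu\in\R^N$,
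\begin{equation}\label{stab}
\En(\mu)^{1/2}\le C\Big(M(\mu)+\Big|\sum_j\mu_j\Big|\Big).
\end{equation}
Otherwise, along a subsequence, there are vectors $\mu^N$ with $\En(\mu^N)=1$, $M(\mu^N)\to0$ and $\sum_j\mu_j^N\to0$. Lemmas~\ref{limit} and~\ref{identify}, applied with $\omega=0$ and $\gamma=0$, give $W=0$ in $\Omega$. Then $\rho=0$ by Lemma~\ref{unique}. Hence $V^N\to0$ locally uniformly on both sides of $\Gamma$, which contradicts Proposition~\ref{rellich}.

By \eqref{stab}, a solution of the homogeneous system has $\mu_2=\dots=\mu_N=0$, and then $\mu_1=0$. So \eqref{system} is uniquely solvable for large $N$, and its solutions have bounded $\En$. By Lemmas~\ref{limit} and~\ref{identify}, every subsequence has a further subsequence along which $\uapp\to u_R$ locally uniformly in $\Omega$. The whole sequence therefore converges. As $\overline{\uapp-u_R}$ is holomorphic in $\Omega\cup\{\infty\}$, the maximum principle makes the convergence uniform on closed subsets of $\Omega$. This proves (ii), and (ii) obviously implies (iii).

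\subsection{Convergence forces balance}

Assume (iii), and take any subsequence satisfying \eqref{chi}. By \eqref{bal}, it suffices to show that $\chi=\frac12$ almost everywhere.

First, $\En(\mu^N)$ is bounded. If it tended to infinity along a subsequence, we would apply Lemma~\ref{limit} to $\mu^N/\En(\mu^N)^{1/2}$, with $f=0$ and $\gamma=0$. By (iii), the limit $W$ would vanish in $\Omega$. Then $\rho=0$ by Lemma~\ref{unique}, again contradicting Proposition~\ref{rellich}.

We may thus apply Lemma~\ref{limit} to $\mu^N$, with $f=0$ and $\gamma=1$. By (F3), $\Psi_R$ is the logarithmic potential of $m_\infty$. So (iii) gives
\[
1+\K\rho=z\,\K m_\infty=1+\K(\zeta m_\infty)\qquad\text{in }\Omega ,
\]
and $\rho=\zeta m_\infty$ by Lemma~\ref{unique}. Consequently $W=\K m_\infty$ in the interior of $\mathcal C$ as well, where this function vanishes. Now \eqref{porous} reduces to $m_\infty'\cos\pi\chi=0$. Since $m_\infty'>0$ almost everywhere and $0\le\chi\le1$, we conclude that $\chi=\frac12$.\qed

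\subsection{Proof of Corollary \ref{polygon}}

All the cells have length $h(1+O(h))$, so the meshes are fitted to every corner. They are balanced because $\sigma$ has mean zero on each cell.\qed

\subsection{Proof of Proposition \ref{acute}}

Let $c$ be the corner in question. For small $x,y>0$, put
\[
B(x,y)=\Re\frac{\tau(c+x)}{l(c+x)-l(c-y)}=\frac{x+y\cos\beta}{|l'(c+)|\,|x+ye^{i\beta}|^2}+O\big((x+y)^{\alpha-1}\big).
\]
As $y\downarrow0$ we have $B(y,y)\to+\infty$ and, if $|\beta|>\pi/2$, $B(y^2,y)\to-\infty$. The same two limits hold for the right-angled corner given by $l(c+x)=l(c)+x$ and $l(c-y)=l(c)+y^{1+\alpha}+iy$. Indeed, in that case
\[
B(x,y)=\frac{x-y^{1+\alpha}}{(x-y^{1+\alpha})^2+y^2}.
\]

For large $N$, move a bounded number of points of the uniform mesh by $O(1/N)$, so that no $t_k$ is a corner and $t_m<c<s_{m+1}$ for some $m<N$. These meshes are balanced. Let $\Delta$ be the determinant of \eqref{system} for one of them. If $\Delta=0$, we keep this mesh.

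Otherwise, insert a vortex at $c-y$ and a collocation point at $c+x$. For fixed $N$, all the entries of the new matrix except $B(x,y)$ stay bounded as $x,y\to0$. Its determinant is therefore $\pm\Delta\,B(x,y)+O(1)$. This is a continuous function which takes both signs on every small square $(0,\eps)^2$, so it vanishes somewhere. The insertion changes $\sigma$ on a set of length $O(1/N)$, and balance is preserved.\qed

\section{Proofs of the error estimates}\label{sec:rate}

From now on $l\in C^\infty(\T)$, so every sequence of meshes is admissible. Given $r$, there are $D_*$ and $C$ such that \eqref{stab} holds for every mesh with $D_r\le D_*$. If not, the counterexamples would form a balanced sequence violating \eqref{stab}. For such a mesh, \eqref{system} is uniquely solvable.

Since $|\varphi(s_j)-\varphi(0)|\le C\|\varphi\|_{C^1}|z_j|$ and $\sum_{j\ge2}|z_j\mu_j|\le\En(\mu)^{1/2}$, the solution satisfies
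\begin{equation}\label{lip}
\Big|\sum_j\mu_j\varphi(s_j)\Big|\le C\|\varphi\|_{C^1}\big(\|f\|_{L^\infty}+|\gamma|\big).
\end{equation}

\subsection{A quadrature rule adapted to the mesh}

In this section, $\phi$, $L$ and $\nu$ are those of Lemma~\ref{circle} for the \emph{full} mesh, $S=\{s_1,\dots,s_N\}$ and $\tilde S=\{t_1,\dots,t_N\}$. Set $\lambda=2\pi\nu-dt$. Let
\[
H\varphi(t)=\frac1{2\pi}\pv\int_\T\cot\frac{t-s}2\,\varphi(s)\,ds
\]
be the circular Hilbert transform, whose Fourier multiplier is $-i\operatorname{sgn}m$.

\begin{lemma}\label{quad}
For every mesh and every smooth $\varphi$,
\[
\Big|\int\varphi\,d\lambda\Big|\le CD_r\|\varphi\|_{C^{r+3}},\qquad
\Big|\int\varphi\,d\lambda-\frac\pi2\int\varphi\,H\sigma\,dt\Big|\le CD_r^2\|\varphi\|_{C^{2r+4}} .
\]
\end{lemma}

\begin{proof}
The measure $\lambda$ is real, and $\hat\lambda(0)=\cos\phi-1=O(D_r^2)$. By \eqref{herglotz}, for $m\ge1$, the $m$th Taylor coefficient of $e^{-L}$ is $2\hat\lambda(m)$. That of $L$ is at most $\pi(1+m)^rD_r$ in modulus, for all $m\ge0$.

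For $0\le y\le1$, the function $e^{-yL}$ has positive real part and has modulus one at the origin. By the Herglotz representation, its Taylor coefficients are bounded by $2$. The identities
\[
e^{-L}-1=-L\int_0^1e^{-yL}\,dy,\qquad e^{-L}-1+L=L^2\int_0^1(1-y)e^{-yL}\,dy
\]
then give, for $m\ge1$,
\[
|\hat\lambda(m)|\le C(1+m)^{r+1}D_r,\qquad \Big|\hat\lambda(m)+\frac{i\pi}2\hat\sigma(m)\Big|\le C(1+m)^{2r+2}D_r^2 .
\]
It remains to sum against the Fourier coefficients of $\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}

Let $b(t,s)=\partial_t\log|l(t)-l(s)|$, which differs from $\frac12\cot\frac{t-s}2$ by a smooth function on $\T^2$. Put $f_0=|l'|f$. The first $N-1$ equations of \eqref{system} read
\begin{equation}\label{coll}
\sum_j\mu_j\,b(t_k,s_j)=f_0(t_k).
\end{equation}

Extend $\Psi_R$ continuously to $\mathcal C$ as a constant minus $\Psi_P$. It is then harmonic off $\Gamma$, and its normal derivative jumps by $2\pi\,u\cdot\tau$. With $g_0=|l'|\,u\cdot\tau$, we therefore have $\Psi_R(x)=\int\log|x-l(s)|\,g_0(s)\,ds$, and
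\[
\pv\int b(t,s)\,g_0(s)\,ds=f_0(t),\qquad \int g_0\,ds=\gamma .
\]
By elliptic regularity, each $C^m$ norm of $f_0$ and $g_0$ is bounded by a power of $d^{-1}$ times $C(\|\omega\|_{L^1}+|\gamma|)$. Set
\[
\Err(\varphi)=\sum_j\mu_j\varphi(s_j)-\int g_0\varphi\,ds,\qquad \varphi_x(s)=\frac1{x-l(s)} .
\]
Then $\Err(1)=0$ and $\overline{(\uapp-u_R)(x)}=\Err(\varphi_x)/2\pi i$.

\medskip\noindent\textbf{The adjoint problem.}
Let $\varphi$ be smooth. Its bounded harmonic extension to both sides of $\Gamma$ is a constant $c_\varphi$ plus a single layer potential with a smooth density of mean zero. We write this density as $-\psi'$, with $\psi$ periodic, and we fix the constant of integration by
\[
\psi(t_N)=0 .
\]
Integrating by parts, and using elliptic regularity, we get
\begin{equation}\label{adj}
\varphi(s)-c_\varphi=\pv\int b(t,s)\,\psi(t)\,dt,\qquad \|\psi\|_{C^m}\le C_m\|\varphi\|_{C^{m+1}} .
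\end{equation}

For $\varphi=\log|x-l|$, the measure $-\psi'dt$ is the harmonic measure of $\Omega$ at $x$ minus $m_\infty$. By the Poisson formula, $\psi=\frac1\pi\arg(1-T(l)/T(x))$ up to a constant. Applying $2\partial_x$, we see that $\varphi_x$ corresponds to
\begin{equation}\label{psix}
\psi_x(t)=\frac{T'(x)}{i\pi}\left[\frac1{T(x)-T(l(t))}-\frac1{T(x)-T(w_N)}\right].
\end{equation}

\medskip\noindent\textbf{An exact formula for the error.}
The kernel
\[
b_\psi(t,s)=b(t,s)\psi(t)-\frac12\cot\frac{t-s}2\,\psi(s)
\]
is smooth, with $\|b_\psi\|_{C^m}\le C_m\|\psi\|_{C^{m+1}}$, and $\int b_\psi(t,s)\,dt=\varphi(s)-c_\varphi$. Define
\[
R_\psi(s)=\int b_\psi(t,s)\,d\lambda(t)-\pi\psi(s)\sin\phi .
\]
Multiply \eqref{coll} by $2\pi\nu(\{t_k\})\psi(t_k)$ and sum over all $k\le N$. This is legitimate, although the $N$th equation is missing, because $\psi(t_N)=0$. Using \eqref{cot}, we obtain
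\[
\sum_j\mu_j\big(\varphi(s_j)-c_\varphi+R_\psi(s_j)\big)=\int f_0\psi\,dt+\int f_0\psi\,d\lambda .
\]
By \eqref{adj}, $\int f_0\psi\,dt=\int g_0(\varphi-c_\varphi)\,ds$. Hence
\begin{equation}\label{errid}
\Err(\varphi)=\int f_0\psi\,d\lambda-\sum_j\mu_jR_\psi(s_j).
\end{equation}

\medskip\noindent\textbf{Estimates.}
Lemma~\ref{quad} and the bound $|\phi|\le\frac\pi2D_r$ give $\|R_\psi\|_{C^m}\le C_mD_r\|\psi\|_{C^{m+r+4}}$. From \eqref{errid}, \eqref{lip} and \eqref{adj}, we deduce that
\begin{equation}\label{err1}
|\Err(\varphi)|\le CD_r\big(\|f_0\|_{C^{r+3}}+|\gamma|\big)\|\varphi\|_{C^{r+6}} .
\end{equation}
Since $\|\varphi_x\|_{C^m}\le C_md^{-m-1}$, this proves \eqref{first}.

To prove \eqref{second}, take $\varphi=\varphi_x$ and $\psi=\psi_x$. The implied constants below have the form $Cd^{-p}(\|\omega\|_{L^1}+|\gamma|)$. Applying \eqref{err1} to the function $R_\psi$ gives
\[
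\sum_j\mu_jR_\psi(s_j)=\int g_0R_\psi\,ds+O(D_r^2).
\]
Also $\int b_\psi(t,s)g_0(s)\,ds=f_0(t)\psi(t)-\pi H(g_0\psi)(t)$. Thus \eqref{errid} and Lemma~\ref{quad} yield
\begin{align*}
\Err(\varphi_x)&=\pi\int H(g_0\psi)\,d\lambda+\pi\sin\phi\int g_0\psi\,dt+O(D_r^2)\\
&=\frac{\pi^2}2\left(\int H(g_0\psi)\,H\sigma\,dt+\hat\sigma(0)\int g_0\psi\,dt\right)+O(D_r^2)\\
&=\frac{\pi^2}2\int\sigma g_0\psi\,dt+O(D_r^2).
\end{align*}
By \eqref{psix} and \eqref{v}, the main term equals $2\pi i\,\overline{v(x)}$.\qed

\subsection{Proof of Corollary \ref{examples}}

The uniform mesh has sign function $\sigma_0=\operatorname{sgn}\sin Nt$, and $\hat\sigma_0(m)=0$ for $|m|<N$.

\medskip\noindent(a) Under \eqref{well}, $\|\sigma-\sigma_0\|_{L^1}=O(N^{-\kappa})$. Hence $D_r=O(N^{-\kappa})$ for $r\ge\kappa$, and \eqref{first} applies.

For optimality, take $s_j=\theta_j$, $t_j=\tilde\theta_j+N^{-\kappa-1}$, $\omega=0$ and $\gamma=1$. Then $\sigma$ is $2\pi/N$-periodic with mean $N^{-\kappa}/\pi$, and $w_N\to0$. Moreover $(u\cdot\tau)|d\zeta|=m_\infty$, whose image under $T$ is the uniform measure on the circle. By \eqref{second}, for every $x\in\Omega$,
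\[
N^\kappa\,\overline{(\uapp-u_R)(x)}\to-\frac{T'(x)}{4\pi}\left[\frac1{T(x)}-\frac1{T(x)-T(0)}\right]\ne0 .
\]

\medskip\noindent(b) On $(s_j,s_{j+1})$, the function $\sigma$ is the derivative of a tent function of integral $h_j^2/4$. An integration by parts gives $D_1\le\frac1{8\pi}\sum_jh_j^2$, and \eqref{first} applies.

\medskip\noindent(c) The bound on the variables ensures that the points interlace. Let $\eps=N^{-\kappa-1}$ and $\xi_1=0$. For $\varphi\in C^1(\T)$,
\begin{equation}\label{random}
\int(\sigma-\sigma_0)\varphi\,dt=2\eps\sum_j\big(\tilde\xi_j\varphi(\tilde\theta_j)-\xi_j\varphi(\theta_j)\big)+O\big(N\eps^2\|\varphi'\|_{L^\infty}\big).
\end{equation}
Hence $\mathbb E|\hat\sigma(m)-\hat\sigma_0(m)|^2\le CN\eps^2(1+m^2)$. For $r\ge\kappa+2$, summing over $m$ gives $\mathbb E D_r^2\le CN^{-2\kappa-1}$. Solvability and boundedness in probability now follow from Theorem~\ref{rate} and Markov's inequality.

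Replacing $w_N$ by $0$ in \eqref{v} changes $v(x)$ by $O(D_r/N)$. By \eqref{second},
\[
\overline{(\uapp-u_R)(x)}=\int\sigma\varphi\,dt+O(D_r^2+D_r/N),
\]
where
\[
\varphi=-\frac{T'(x)}4\,g_0\left[\frac1{T(x)-T(l)}-\frac1{T(x)-T(0)}\right]
\]
is smooth and deterministic. The remainder is $o(N^{-\kappa-1/2})$ in probability, and $\int\sigma_0\varphi\,dt$ decays faster than any power of $N$. Lindeberg's theorem, applied to \eqref{random}, gives a centred Gaussian limit with second moment $\frac4\pi\,\mathbb E(\tilde\xi_1^2)\int|\varphi|^2dt$. The bracket vanishes only at $t=0$, so this number is positive unless $g_0\equiv0$.

\medskip\noindent(d) For the uniform mesh, $F=(1+z^N)/(1-z^N)$. Thus $\phi=0$, and $\hat\lambda(m)=0$ for $|m|<N$, while $|\hat\lambda(m)|\le1$ for all $m$. By Schwarz reflection, $T\circ l$ is analytic. Therefore $f_0\psi_x$, $b_{\psi_x}$ and $\partial_sb_{\psi_x}$ extend to bounded holomorphic functions of $t$ in a fixed strip around the real axis, uniformly in $s$, $N$ and $x\in K$. Their Fourier coefficients in $t$ decay exponentially. It follows that $\int f_0\psi_x\,d\lambda$ and $\|R_{\psi_x}\|_{C^1}$ are $O(e^{-c_0N})$. We conclude with \eqref{errid} and \eqref{lip}.\qed

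\end{document}
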